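\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\Top}{\textsc{Top}}
\newcommand{\Test}{\textsc{Test}}

\title{Tree Inclusion in Strongly Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tree inclusion problem asks whether node deletions can turn an ordered, labeled target tree $T$ into a pattern tree $P$. The best established worst-case bound is quadratic up to a logarithmic factor. We give a Las Vegas algorithm with expected running time $O(n_T l_P^{1-\varepsilon}\log^2 n_T)$ for a constant $\varepsilon>0$, where $n_T$ is the size of $T$ and $l_P$ is the number of leaves of $P$. For binary patterns we obtain $O(n_Tl_P^{0.585})$ expected time, and also $O(n_T^{1.389})$ deterministic time in linear space. Finally, we show that near-linear time is impossible for algorithms that, like ours, treat label matching as a black box: they need $\Omega(n_T^{1.009})$ label tests.
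\end{abstract}

\section{Introduction}
We consider rooted, ordered trees with a label at each node. Deleting a node splices its children, in order, into its place. A pattern $P$ is \emph{included} in a target $T$ if some sequence of deletions turns $T$ into $P$. The \emph{tree inclusion problem} is to find all subtrees of $T$ that include $P$. We write $n_S$, $l_S$, and $d_S$ for the size, number of leaves, and depth of a tree $S$, and we assume $n_P\le n_T$.

The problem goes back to Knuth~\cite[exercise 2.3.2-22]{Knuth} and serves as a query primitive for XML data. Kilpel\"ainen and Mannila~\cite{KM} solved it in $O(n_Pn_T)$ time, and W.~Chen~\cite{Chen} in $O(l_Pn_T)$ time. Bille and G{\o}rtz~\cite[Chapter 3]{Bille} reduced the space to $O(n_T)$ and saved a logarithmic factor in the worst-case time. The journal version of their work~\cite{BG} has the best established bound,
\[
O\Big(\min\Big\{l_Pn_T,\;\; l_Pl_T\log\log n_T+n_T,\;\; \frac{n_Pn_T}{\log n_T}+n_T\log n_T\Big\}\Big).
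\]
For two trees with $\Theta(n)$ nodes and leaves this is $O(n^2/\log n)$. Our main result lowers the exponent.

\begin{theorem}\label{thm:main}
There is a constant $\varepsilon>0$ such that a Las Vegas algorithm solves the tree inclusion problem in $O(n_T\,l_P^{1-\varepsilon}\log^2 n_T)$ expected time.
\end{theorem}

Nothing is assumed about degrees, depths, or the alphabet. The $\varepsilon$ given by our proof is very small, and the space is bounded only by the running time. If the pattern is binary we can do much better, for targets of any degree.

\begin{theorem}\label{thm:binary}
If every node of $P$ has at most two children, then the tree inclusion problem can be solved
\begin{enumerate}
\item[(i)] by a Las Vegas algorithm in $O(n_T\,l_P^{0.585})$ expected time, and
\item[(ii)] deterministically in $O(n_T^{1.389})$ time and $O(n_T)$ space.
\end{enumerate}
\end{theorem}

The natural next goal is near-linear time. We show that it is unattainable in the \emph{match model}. Here the shapes of the trees are known, a pattern node may be mapped to any target node that it \emph{matches}, and matching is an arbitrary relation that is queried one pair at a time. This is Kruskal's embedding of trees with ordered labels~\cite{Kruskal}. The dynamic program of~\cite{KM} and all our algorithms work in this model.

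\begin{theorem}\label{thm:lower}
There is an infinite family of pairs of trees, with $d_P=O(\log n_T)$, on which every bounded-error randomized algorithm in the match model needs $\Omega(n_T\,l_P^{0.026})$ and $\Omega(n_T^{1.009})$ expected queries in the worst case.
\end{theorem}

Hence the optimal exponent in the match model lies strictly between $1$ and $2$. We do not determine it, and Theorem~\ref{thm:lower} does not cover algorithms that exploit that matching is equality of labels.

\subsection{Techniques}
The algorithms of~\cite{KM,BG} may compare every part of $P$ with every part of $T$. Our starting point is that this is unnecessary. Suppose the children of a pattern node are split into a left part $X$ and a right part $Y$. If we first look for $X$ everywhere, then $Y$ is needed only in a certain zone of $T$. If we first look for $Y$, then $X$ is needed only in another zone. The two zones are disjoint, so choosing the order at random saves a constant factor at each level. For binary patterns this is nearly the whole algorithm.

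Larger degrees cause two difficulties. First, if $X$ consists of many trees, then the place where it ends changes whenever the enclosing target subtree grows. Tracking all such places resembles episode matching, which needs quadratic time under the Strong Exponential Time Hypothesis (SETH)~\cite{Episode}. We locate the zones only approximately, and we settle the remaining cases by a randomized search among non-crossing greedy embeddings. Second, a child that holds almost all the leaves may have siblings on both sides. Then no single split saves enough, and we need a separate strategy.

\subsection{Related Work}
Evaluating subproblems in random order is the idea behind game tree evaluation, and the expression in Lemma~\ref{lem:ineq} is the one that Saks and Wigderson~\cite{SW} obtain for a binary gate. Abboud et al.~\cite{ABHVZ} used this idea for unordered subtree isomorphism on trees of constant degree and small height. They also showed that subtree isomorphism in general needs quadratic time under SETH, in contrast to Theorem~\ref{thm:main}. Our lower bound uses a composition argument modeled on the sabotage complexity of Ben-David and Kothari~\cite{BK}.

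Y.~Chen and Y.~Chen have proposed top-down algorithms for tree inclusion, and our procedure $\Top$ in Section~\ref{sec:det} is related to their ``left corners''. Their first analysis~\cite{CC06} was shown to be flawed by Cheng and Wang~\cite{CW}. A later paper~\cite{CC15} claims $O(n_T\log d_P)$ time, while a subsequent manuscript~\cite{CC18} claims only $O(n_T\min\{d_P,l_P\})$, which is quadratic in the worst case. We have not verified these claims. By Theorem~\ref{thm:lower}, neither bound can hold for an algorithm that is correct in the match model.

\subsection{Outline}
Section~\ref{sec:def} fixes notation and Section~\ref{sec:frame} sets up the framework. Sections~\ref{sec:binary}, \ref{sec:general}, and~\ref{sec:lower} prove Theorems~\ref{thm:binary}, \ref{thm:main}, and~\ref{thm:lower}, respectively.

\section{Notation and Definitions}\label{sec:def}
Let $n=n_T\ge2$. The subtrees at $v\in P$ and $u\in T$ are $P(v)$ and $T(u)$, and $l_v$ is the number of leaves of $P(v)$. An \emph{embedding} is an injective map that sends each node to a node that it matches and preserves ancestry and left-to-right order in both directions. Inclusion is equivalent to the existence of an embedding~\cite{KM}. We use a word RAM with random bits. Probabilities are rounded to $O(\log n)$ bits, which has a negligible effect on expectations.

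\paragraph{Positions.} Write $T$ as a string of $2n$ parentheses. We identify a node $u$ with the interval of \emph{positions} $[u^-,u^+]$ between and including its parentheses, and $|u|$ is the length of this interval. Two nodes are either nested or disjoint.

\paragraph{Occurrences and forests.} A node $u$ is an \emph{occurrence} of $v$ if $P(v)$ has an embedding in $T(u)$. It is \emph{minimal} if none of its children is an occurrence. A \emph{forest} $F=(w_1,\dots,w_k)$ is a sequence of consecutive siblings in $P$, called its \emph{pieces}. It \emph{embeds} in an interval $W$ if $W$ contains disjoint occurrences of $w_1,\dots,w_k$ in this order. It is \emph{inside} $u$ if it embeds in $(u^-,u^+)$. The empty forest embeds everywhere. We have the following recursion.
\begin{quote}
$(*)$ A node $u$ is an occurrence of $v$ iff some child of $u$ is an occurrence of $v$, or $v$ matches $u$ and the forest of children of $v$ is inside $u$.
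\end{quote}

\paragraph{Scans.} A \emph{forward scan} of $w$ moves right from a given point. Whenever it has passed both parentheses of a node, it asks whether that node is an occurrence of $w$, and it stops at the first occurrence. A forward scan of a forest scans $w_1$, continues with $w_2$, and so on. It finds the earliest position at which an embedding can end. \emph{Backward scans} are symmetric. A scan can be suspended at the end of an interval and resumed when the interval grows.

\section{A Framework for Lazy Evaluation}\label{sec:frame}
\paragraph{Solvers.} Each pattern node $v$ has a \emph{solver} that answers requests of the form ``is $u$ an occurrence of $v$?'' and stores its answers. It is asked about a node only after it has been asked about all children of that node. Scans respect this rule. We ask the solver of the root about every node of $T$, and any other solver is asked only by the solver of its parent. Let $N_v$ be the number of parentheses of the nodes about which $v$ is asked. Our goal is to make $N_v$ much smaller than $2n$ for most $v$.

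All answers are always correct. Hence the requests to a subroutine do not depend on its own random bits, and we analyze each subroutine on a fixed sequence of requests.

\paragraph{Testers.} By $(*)$, a solver reduces to a \emph{tester} for the forest $F$ of its children. A tester answers requests ``is $F$ inside $u$?'' in the same bottom-up fashion. We let $N$ be the number of parentheses of the nodes about which it is asked. Such a node is \emph{active} if $F$ is inside none of its children. For inactive nodes the answer is immediately yes. An active node is \emph{positive} or \emph{negative} according to the answer. All proper descendants of an active node are negative, and a positive node has no active proper ancestor.

A tester \emph{uses} a position for a piece $w$ if a scan of $w$ passes the position, or if it is a parenthesis of a node about which $w$ is asked. Thus $N_w$ is at most the number of positions used for $w$.

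\paragraph{Eager solvers.} A solver is \emph{eager} if it passes every request on to one fixed child, its \emph{lead}, and does further work at $u$ only if the lead has an occurrence inside $u$. The solver of a node with one child is eager. We merge eager solvers as follows. Let $v_0,\dots,v_r$ be a maximal path such that $v_0$ is not eager and each $v_{i-1}$ is the lead of $v_i$. For each requested $u$ we ask $v_0$, and we store the largest $i$ such that $u$ is an occurrence of $v_i$. If the largest value among the children of $u$ is $i$, then the value for $u$ is $i$ or $i+1$, and only $v_{i+1}$ has work to do at $u$. If no child has a value, then only $v_0$ has. So the bookkeeping for the whole path takes $O(N_{v_0})$ dictionary operations, which we charge to $v_0$.

\paragraph{Zones.} Split $F$ into nonempty forests $(X,Y)$. Let $x(u)$ be the earliest end of an embedding of $X$ inside $u$, or $\infty$ if there is none. Let $y(u)$ be the latest start of an embedding of $Y$ inside $u$, or $-\infty$. Then $F$ is inside $u$ iff $x(u)<y(u)$. The \emph{zones} of the split are
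\[
Z_Y=\bigcup_{u\text{ active}}\{p\in u: x(u)<p,\ y(u)\le p\},\qquad
Z_X=\bigcup_{u\text{ active}}\{p\in u: p\le x(u),\ p<y(u)\}.
\]

\begin{lemma}\label{lem:zones}
The zones are disjoint, and hence $|Z_X|+|Z_Y|\le N$.
\end{lemma}
\begin{proof}
Suppose $p\in Z_Y$ because of $u$, and $p\in Z_X$ because of $u'$. Both nodes contain $p$, so they are nested. If $u\subseteq u'$, then $x(u')\le x(u)<p\le x(u')$. If $u'\subseteq u$, then $y(u')\le y(u)\le p<y(u')$. Both are impossible.
\end{proof}

\section{Simple Algorithms for Binary Patterns}\label{sec:binary}
\subsection{A Randomized Algorithm}
Let $\theta=\log_2(3/2)<0.585$.

\begin{lemma}\label{lem:ineq}
For $a,b>0$ we have $(a^2+ab+b^2)/(a+b)\le(a^{1/\theta}+b^{1/\theta})^\theta$.
\end{lemma}
\begin{proof}
Let $q=1/\theta\in(1,2)$ and $g(t)=\theta\ln(1+t^q)-\ln\frac{1+t+t^2}{1+t}$. It suffices to show $g\ge0$ on $[0,1]$. We have $g(0)=g(1)=0$ and $g(1/t)=g(t)$. The derivative has the sign of $t^{q-1}-2t+2t^q-t^2$, which has at most three positive roots by Descartes' rule for real exponents. One root is $1$ and the others pair up under $t\mapsto1/t$, so at most one lies in $(0,1)$. Since $g$ increases near $0$, it cannot become negative on $[0,1]$.
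\end{proof}

Let $v$ have children $X$ and $Y$, and put $a=l_X^\theta$ and $b=l_Y^\theta$. The solver of $v$ is eager. Its lead is $X$ with probability $a/(a+b)$, and $Y$ otherwise. Suppose the lead is $X$; the other case is symmetric. At an active node $u$, find the first child $c$ that is an occurrence of $X$. Since $c$ is negative, $(X,Y)$ is inside $u$ iff $Y$ has an occurrence between $c^+$ and $u^+$. We decide this by a backward scan from $u^+$, which uses only positions of $Z_Y$.

The scan jumps over any node about which $Y$ has already been asked, using one lookup in a hash table. A scan that finds nothing asks about every node that it enters, and a scan that succeeds ends the work on all ancestors of $u$. Hence each node is entered at most once, and the scans take $O(|Z_Y|)$ expected time in total.

\begin{proof}[Proof of Theorem~\ref{thm:binary}(i)]
Let $M_w=N_v$ if $w$ is the lead of its parent $v$, and let $M_w$ be the size of the zone of $w$ otherwise. Then $N_w\le M_w$. By Lemmas~\ref{lem:zones} and~\ref{lem:ineq},
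\[
\E[aM_X+bM_Y]=\frac{a^2+b^2}{a+b}N_v+\frac{ab}{a+b}\big(|Z_X|+|Z_Y|\big)\le l_v^\theta N_v .
\]
By induction, $\sum_w l_w^\theta\,\E[M_w]\le 2n\,l_P^\theta$ when $w$ ranges over nodes none of which is an ancestor of another.

Call a child with fewer leaves than its sibling \emph{light}, breaking ties arbitrarily. Every merged path starts at the root or at a child that is not a lead. So, apart from $O(n)$ time for the root path, each node with two children accounts for time proportional to the zone of its non-lead child. This is at most $M_w$ for its light child $w$. No light node with $2^j\le l_w<2^{j+1}$ is an ancestor of another. Summing over $j$ gives expected time $O(n\,l_P^\theta\sum_j2^{-j\theta})=O(n\,l_P^\theta)$.
\end{proof}

\subsection{A Deterministic Algorithm}\label{sec:det}
Below each node of $P$ or $T$ with two or more children, insert a binary tree of \emph{pair nodes} that joins these children. Afterwards only pair nodes have two children. Let $S(u)$ be the set of pattern nodes that occur in $T(u)$, where a pair node occurs if its two children have disjoint occurrences in order. The set $S(u)$ is closed under descendants. If $u$ is an ordinary node with child $u'$, then $S(u)$ is $S(u')$ together with the ordinary nodes that match $u$ and whose child, if any, is in $S(u')$. For a leaf $u$, read $S(u')=\emptyset$. If $u$ is a pair node with children $u_1,u_2$, then
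\[
S(u)=S(u_1)\cup S(u_2)\cup\{\text{pair nodes }v\text{ with children }v_1\in S(u_1),\ v_2\in S(u_2)\}.
\]
We use two procedures. $\Test(v,u)$ decides if $v\in S(u)$. For a pattern leaf $w$, $\Top(w,u)$ returns the highest ancestor of $w$ in $S(u)$, or a null value that is lower than all nodes. At an ordinary node $u$, each makes one call to itself on the child of $u$. At a pair node, assume $|u_1|\le|u_2|$; the other case is the mirror image.

\begin{description}
\item[$\Test(v,u)$:] If $v$ is ordinary, return $\Test(v,u_1)\vee\Test(v,u_2)$. Otherwise compute $\Top(w,u_1)$ for a leaf $w$ of $P(v_1)$. If the result is $v$ or higher, return true. If it is $v_1$, return $\Test(v_2,u_2)$. If it is lower, return $\Test(v,u_2)$.
\item[$\Top(w,u)$:] Compute $a=\Top(w,u_1)$.
\begin{enumerate}
\item If $a$ is the left child of a pair node, let $a'$ be its sibling and compute $b=\Top(w',u_2)$ for a leaf $w'$ of $P(a')$. Return $a$ if $b$ is lower than $a'$, and return the parent of $a$ if $b=a'$.
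\item If $a$ is not the left child of a pair node, compute $b=\Top(w,u_2)$, and return $a$ if $b$ is lower than $a$.
\item If we have not returned, then $b=\Top(w,u_2)$ and $b$ is at least as high as $a$. If $b$ is the right child of a pair node and $\Test(b',u_1)$ holds for its sibling $b'$, return the parent of $b$. Otherwise return $b$.
\end{enumerate}
\end{description}

\begin{proof}[Proof of Theorem~\ref{thm:binary}(ii)]
Correctness follows from the formula for $S(u)$, by which the answer to $\Top$ is either the highest ancestor of $w$ in $S(u_1)\cup S(u_2)$ or its parent. Each procedure calls only itself on the larger child, and does so once. On the smaller child, $\Test$ makes one call, and $\Top$ makes one call to $\Top$ and at most one to $\Test$.

Let $\varphi$ be the golden ratio and $\beta=\log_2\varphi^2<1.3885$. For $0\le s_1\le s_2$ we have $\varphi s_1^\beta+s_2^\beta\le(s_1+s_2)^\beta$. Indeed, for a fixed sum the left side is convex in $s_1$, and equality holds at $s_1=0$ and $s_1=s_2$. Using $\varphi+1=\varphi^2$, induction shows that $\Test$ takes at most $c|u|^\beta$ time and $\Top$ at most $c\varphi|u|^\beta$ time, for a constant $c$.

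To report all occurrences, do a binary search with $\Test$ along each heavy path of $T$~\cite{HT}. The paths below exactly $i$ light edges start at disjoint subtrees of size $O(n/2^i)$, so the total time is $O(n^\beta\log n)$. Only the trees and the recursion stack are stored.
\end{proof}

\section{A Subquadratic Algorithm for All Patterns}\label{sec:general}
Fix $\gamma=3/4$. In this section each piece $w_i$ of a forest has an integer weight $\omega_i\ge1$, and $\omega$ is the total weight. The \emph{cost} of a procedure is
\[
\frac{\text{time}}{\log^2n}+\sum_i\omega_i^\gamma\cdot(\text{number of positions used for }w_i),
\]
where the time excludes the time spent in the solvers of the pieces. Dictionaries are balanced search trees. A scan over $m$ positions costs $O(\omega^\gamma m)$.

\subsection{Searching in a Growing Window}
\begin{lemma}\label{lem:window}
Let a fixed increasing sequence of intervals, called windows, be presented one at a time. We can decide for each window whether $F$ embeds in it, stopping at the first yes, while using only positions of the current window. The expected cost is $O(\omega^\gamma|W|)$, where $W$ is the last window. The same holds if some pieces must be embedded right of a position $z$, and then no position up to $z$ is used for them.
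\end{lemma}

\begin{proof}
The last statement only changes which nodes count as occurrences, so we prove the first.

\emph{Pivots.} A \emph{cut} is a half-integer in or adjacent to the window. A \emph{pivot} $(j,t)$ consists of a \emph{column} $0\le j\le k$ and a cut $t$. Its \emph{trace} $t_0\le\dots\le t_k$ has $t_j=t$. Scan $w_{j+1},\dots,w_k$ forward from $t$, and let $t_i$ be the cut just after the occurrence found for $w_i$. Scan $w_j,\dots,w_1$ backward from $t$, and let $t_{i-1}$ be the cut just before the occurrence found for $w_i$. Entries not found within the window are $+\infty$ and $-\infty$, respectively. The pivot \emph{fails low} if $t_k$ is finite and \emph{fails high} if $t_0$ is finite. If it fails both ways, then $F$ embeds. If it does not fail, then $F$ does not embed, since an embedding has $w_1,\dots,w_j$ left of $t$ or $w_{j+1},\dots,w_k$ right of $t$.

\emph{The algorithm.} We keep a current pivot and the traces $\lo$ and $\hi$ of the last pivots that failed low and high. Initially $\lo\equiv-\infty$ and $\hi\equiv+\infty$. All three traces are extended as the window grows, and we answer yes if one of them becomes finite throughout. While the current pivot does not fail, we answer no. At the start, and whenever it fails, we draw a new one as follows.

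Call a pair $(i,p)$ \emph{open} if $p$ is in the window and $\lo_i<p<\hi_{i-1}$. Let $\omega(p)$ be the sum of $\omega_i$ over the open pairs $(i,p)$, and let $\Phi=\sum_p\omega(p)^\gamma$. Fix a cut $t^*$ of the first window, and call column $j$ \emph{undecided} if $\lo_j<t^*<\hi_j$. If some column is undecided, toss a coin.
\begin{itemize}
\item On heads, or if $\Phi=0$, draw $(j,t^*)$, where $j$ is the median undecided column.
\item Otherwise pick $p$ with probability $\omega(p)^\gamma/\Phi$, pick an open pair $(i,p)$ with probability $\omega_i/\omega(p)$, and draw $(i,p+\frac12)$.
\end{itemize}
In both cases the new pivot $(j,t)$ satisfies $\lo_j<t<\hi_j$.

If no column is undecided, we finish without further draws. No trace is finite throughout, so there is a $j$ with $\hi_{j-1}\le t^*\le\lo_j$. Thus $w_1,\dots,w_{j-1}$ embeds left of $t^*$, and $w_{j+1},\dots,w_k$ embeds right of $t^*$. From now on, $F$ embeds iff one of the following holds:
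\begin{itemize}
\item $w_1,\dots,w_j$ embeds left of $t^*$;
\item $w_j,\dots,w_k$ embeds right of $t^*$;
\item the window contains an occurrence of $w_j$ that encloses $t^*$, and the other pieces embed on the two sides of the smallest such occurrence.
\end{itemize}
We monitor these conditions with a constant number of resumable scans, and by asking $w_j$ about all nodes in the window. This costs $O(\omega^\gamma|W|)$.

\emph{Traces do not cross.} The trace of a new pivot $(j,t)$ satisfies $\lo_i\le t_i\le\hi_i$ for all $i$. By symmetry, consider $i>j$. If $\hi_i$ is finite, there is an occurrence of $w_i$ between $\hi_{i-1}$ and $\hi_i$, so $t_{i-1}\le\hi_{i-1}$ implies $t_i\le\hi_i$. As long as $\lo_{i-1}$ comes from a backward scan from $\lo_i$, the strict inequality $t_{i-1}>\lo_{i-1}$ implies $t_i>\lo_i$. In the remaining steps both traces come from forward scans, which preserve $t_i\ge\lo_i$.

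It follows that closed pairs stay closed. It also follows that if the new trace uses $p$ for $w_i$, then either $\lo$ or $\hi$ has already done so, or $(i,p)$ is open. So on the current window the new trace adds at most $\Phi$ to the sum in the definition of cost. A position that enters the window later is used by at most three traces when it enters, and it adds at most $\omega^\gamma$ to $\Phi$.

\emph{Cost.} Call a pivot \emph{low} or \emph{high} if it fails only in that way in the first window where it fails, and \emph{terminal} otherwise. A terminal pivot is the last one drawn, and we regard it as closing all pairs. A low pivot closes $(i,p)$ if its trace has $t_i\ge p+\frac12$, and a high pivot closes $(i,p)$ if $t_i\le p+\frac12$.

Take the pivots $(i,t)$ and $(i',t')$ of two open pairs, both low or both high. We claim that one of them closes the pair of the other. This is clear if $i=i'$, so let $i<i'$. If $w_{i+1},\dots,w_{i'}$ embeds between $t$ and $t'$, then the first trace is at most $t'$ in column $i'$, and the second is at least $t$ in column $i$. If not, then the first exceeds $t'$ in column $i'$, and the second is below $t$ in column $i$. The claim follows in both cases.

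Let $q_1,q_2,q_3$ be the probabilities that the second rule draws a low, high, or terminal pivot. By the claim, such a pivot closes an independent pair from the same distribution with probability at least $(q_1^2+q_2^2)/2+q_3\ge1/4$. So if $f_p$ is the fraction of $\omega(p)$ that it closes, then $\E\sum_p\omega(p)^\gamma f_p\ge\Phi/4$. Since $1-(1-f)^\gamma\ge\gamma f$, each draw decreases $\Phi$ by at least $\gamma\Phi/8$ in expectation. The total increase of $\Phi$ is at most $\omega^\gamma|W|$. Hence the expected sum of $\Phi$ over all draws is $O(\omega^\gamma|W|)$.

Finally, the first rule halves the number of undecided columns, so there are $O(\log n)$ draws in expectation. With prefix sums of the weights, each draw and its trace take $O(|W|\log n)$ time.
\end{proof}

\subsection{Splitting a Forest}
We now make one side of an arbitrary split lazy.

\begin{lemma}\label{lem:split}
Let $F=(X,Y)$ and $0<\delta<1$, and suppose we have testers for $X$ and $Y$. There is a tester for $F$, called \emph{$X$-first}, and a set $Q$ of at most $|Z_Y|+3\delta N$ positions with the following properties. The tester for $Y$ is asked only about nodes contained in $Q$, and only positions of $Q$ are used for pieces of $Y$. The expected cost, excluding the two given testers, is $O(\delta^{-2}\omega^\gamma N)$. Symmetrically, there is a $Y$-first tester.
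\end{lemma}

\begin{proof}
We \emph{release} positions before we use them for $Y$, with one exception. If a step at node $u$ is about to release more than $\delta|u|$ new positions, we first run an \emph{exact test}. It scans $X$ forward from $u^-$ to find $x(u)$, and then scans $Y$ backward from $u^+$ but not beyond $x(u)$. This decides $u$ and uses only positions of $Z_Y$ for $Y$. If $u$ is positive, we answer yes at once and release nothing more. We let $Q$ consist of $Z_Y$ and the released positions.

If $X$ is inside $u$, let $a(u)$ be the leftmost minimal node of $T(u)$ that has $X$ inside, and let $\Lambda(u)=[u^-,a(u)^+]$. The active nodes with the same $a(u)$ form a path, called an \emph{episode}. An active node $u$ is handled as follows.
\begin{enumerate}
\item Ask the tester for $X$. If $X$ is not inside $u$, answer no.
\item If $|\Lambda(u)|\le\delta|u|$, release all of $u$ and ask the tester for $Y$ about the nodes of $T(u)$ that it has not yet seen. If $Y$ is not inside $u$, answer no.
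\item If we have not answered, we use a threshold $z$ and a search that belong to the episode. A resumable backward scan of $X$ from $z-1$ tells whether $x(u)<z$. If so, or if this is the first time the episode reaches step 3, we \emph{reset}: compute $x(u)$ by a forward scan, set $z=x(u)-\lfloor\delta|u|\rfloor$, and start a new search by Lemma~\ref{lem:window} in which the pieces of $Y$ must lie right of $z$. In either case, release the positions of $u$ right of $z$ and present the window $(u^-,u^+)$ to the search.
\end{enumerate}
In step 3 we have $z\le x(u)$, so the restriction excludes no embedding of $F$. Hence all answers are correct.

\emph{The size of $Q$.} Positive nodes are disjoint, and each releases at most $2\delta|u|$ new positions. Now let $\bar u$ be a maximal negative node with $X$ inside. Its positions right of $x(\bar u)$ belong to $Z_Y$. Suppose a position $p\le x(\bar u)$ is released at $u\subseteq\bar u$, and note that $x(\bar u)\le x(u)$. In step 2, both $p$ and $x(\bar u)$ lie in $\Lambda(u)$. In step 3, $p>z\ge x(\bar u)-\lfloor\delta|\bar u|\rfloor$. In both cases $p$ is among the last $\lfloor\delta|\bar u|\rfloor$ positions up to $x(\bar u)$. Summing gives $|Q|\le|Z_Y|+3\delta N$.

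\emph{Cost.} An exact test costs $O(\omega^\gamma|u|)$. Either $u$ is positive or more than $\delta|u|$ new positions are then released. So these tests cost $O(\omega^\gamma N/\delta)$ in total.

Consider an episode with resets at $u_1,\dots,u_s$, and let $u^*$ be its last node that reaches step 3. We have $x(u_i)-x(u_{i+1})>\delta|u_i|$, and therefore $\sum_i|u_i|\le(1+1/\delta)|u^*|$. Each search and each backward scan ends at the next reset or at $u^*$. So step 3 costs $O(\omega^\gamma|u^*|/\delta)$ for the episode, in expectation.

It remains to show $\sum|u^*|=O(N/\delta)$ over all episodes. The sets $\Lambda(u^*)$ of different episodes are disjoint, because if $a'$ is left of $a$, then $a'$ is left of every node in the episode of $a$. Hence the nodes with $|\Lambda(u^*)|>\delta|u^*|$ contribute at most $N/\delta$. Every other $u^*$ has $Y$ inside. If such a node $u$ is contained in such a node $u'$ from another episode, then $a(u')$ is left of $u$, so $u'$ is positive. Thus each position lies in at most two of these nodes, and they contribute at most $2N$.
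\end{proof}

\begin{lemma}\label{lem:forest}
Every forest has a tester with expected cost $O(\omega^\gamma N)$.
\end{lemma}
\begin{proof}
We prove the bound $C\omega^\gamma N$ for a large constant $C$ by induction, using Lemma~\ref{lem:split} with $\delta=1/100$. A single piece is tested by asking its solver about the children of $u$, at cost $O(\omega^\gamma N)$.

Suppose some piece $w$ has weight more than $\omega/3$, and write $F=(A,w,B)$. At most two splits reduce $F$ to these parts. The testers for $A$ and $B$ have total weight at most $2\omega/3$, so they cost at most $2\cdot3^{-\gamma}C\omega^\gamma N<0.88\,C\omega^\gamma N$.

Otherwise there is a split in which the heavier side has weight $s\omega$ with $1/2\le s\le2/3$. Choose $X$-first or $Y$-first by a fair coin. Let $N_X$ and $N_Y$ be the values of $N$ for the two recursive testers. Each is at most $N$, and $\E[N_X+N_Y]\le1.53N$ by Lemmas~\ref{lem:zones} and~\ref{lem:split}. So they cost at most $(s^\gamma+0.53(1-s)^\gamma)C\omega^\gamma N$. The factor is largest at $s=2/3$, where it is less than $0.98$.

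In both cases the remaining cost is $O(\omega^\gamma N)$ with a constant that is independent of $C$.
\end{proof}

From now on, Lemma~\ref{lem:split} is always applied with the testers of Lemma~\ref{lem:forest}, so its total expected cost is $O(\delta^{-2}\omega^\gamma N)$.

\subsection{Forests with a Dominating Piece}
Let $F=(A,h,B)$, where $h$ is a single piece. Let $Z$ be the zone of $(h,B)$ in the split $(A,(h,B))$, and let $Z'$ be the zone of $(A,h)$ in the split $((A,h),B)$. If $A$ is empty, let $Z$ consist of all $N$ positions, and likewise for $B$ and $Z'$. Let $D$ be the set of those among the $N$ positions that are not in $Z\cap Z'$. Roughly, $D$ is where one of the two splits can avoid $h$. We show that if we look for $h$ everywhere, then the cost of the other pieces is governed by $|D|$.

\begin{lemma}\label{lem:heavy}
For $0<\delta<1/2$, there is a tester for $F$ that is eager with lead $h$. Apart from the requests to $h$ and $O(\log n)$ time per active node with $h$ inside, its expected cost is $O(\omega^\gamma(|D|/\delta+\delta N))$.
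\end{lemma}

\begin{proof}
We keep the minimal occurrences of $h$ in a search tree. Let $u$ be active, and let $o_1,\dots,o_s$, $s\ge1$, be those inside $u$ from left to right. For $0\le i\le s$, \emph{gap} $i$ is the interval $[o_i^-,o_{i+1}^+]$, where gap $0$ starts at $u^-$ and gap $s$ ends at $u^+$. Gap $i$ is \emph{valid} if, inside $u$, the forest $A$ does not embed left of $o_i$ and $B$ does not embed right of $o_{i+1}$. A condition that refers to $o_0$ or $o_{s+1}$ is omitted. If some gap is valid, then $u$ is negative. We handle $u$ as follows.
\begin{enumerate}
\item Find the gaps of length at least $(1-\delta)|u|$. They contain the middle of $u$, so there are at most two. Test them by scanning $A$ backward from $o_i^-$ and $B$ forward from $o_{i+1}^+$, resuming earlier scans from the same points. If one of them is valid, answer no.
\item Let $R$ be a tester for $F$ from Lemma~\ref{lem:forest}. If the nodes about which $R$ has been asked cover less than half of $u$, scan $A$ forward from $u^-$ and $B$ backward from $u^+$, for at most $\delta|u|$ positions each. If both scans finish and some $o_i$ lies between the two embeddings, answer yes.
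\item Ask $R$ about the nodes of $T(u)$ that it has not yet seen, and return its answer for $u$.
\end{enumerate}

In step 1, the total length of the scan from $o_i^-$ is at most $2\delta$ times the length of the last gap for which it is used. Each position lies in at most two of these gaps, and the same holds for the scans of $B$. So step 1 costs $O(\omega^\gamma\delta N)$. The scans of step 2 are followed either by a yes or by $R$ seeing more than $|u|/2$ new positions, so they obey the same bound. We show that $|u\cap D|\ge\delta|u|/2$ for every $u$ that reaches step 3. Then $R$ sees at most $2|D|/\delta$ positions, and the lemma follows.

\emph{Negative nodes.} It suffices to show that $u\setminus D$ lies in one valid gap, since then $|u\cap D|>\delta|u|$ if $u$ reaches step 3. Let $p\le p'$ be the first and last positions of $u\setminus D$. We claim that, inside $u$,
\begin{enumerate}
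\item[(a)] $(h,B)$ does not embed right of $p$,
\item[(b)] $(A,h)$ does not embed left of $p'$, and
\item[(c)] no occurrence of $h$ lies strictly between $p$ and $p'$.
\end{enumerate}
If $A$ is empty, (a) holds because $u$ is negative. Otherwise $p\in Z$ gives an active node $u_1\ni p$ inside which $A$ embeds left of $p$ and $(h,B)$ does not embed right of $p$. If $u_1\supseteq u$, then (a) is immediate. If $u_1\subset u$, then (a) holds because $u$ is negative. Symmetrically, $p'\in Z'$ gives (b) and, if $B$ is nonempty, a node $u_2\ni p'$ with the mirrored properties.

If $A$ or $B$ is empty, then (c) follows from (b) or (a). Otherwise one of $u,u_1,u_2$ contains the other two. An occurrence between $p$ and $p'$ would put $F$ inside $u$, or $(h,B)$ right of $p$ inside $u_1$, or $(A,h)$ left of $p'$ inside $u_2$. This proves (c).

Let $i$ be the largest index such that $o_i^-\le p$ and $A$ does not embed left of $o_i$, or let $i=0$ if there is none. If $i=s$, we are done. If $o_{i+1}^->p$, then gap $i$ is valid by (a) and contains $p'$ by (c). Otherwise $A$ embeds left of $o_{i+1}$. Then gap $i$ is valid because $u$ is negative, and it contains $p'$ by (b).

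\emph{Positive nodes.} If $R$ has seen half of $u$, then it did so for negative descendants of $u$, and the previous case gives $|u\cap D|\ge\delta|u|/2$. Otherwise one of the scans in step 2 did not finish, say that of $A$. Then more than $\delta|u|$ positions of $u$ come no later than the earliest end of $A$ inside $u$. None of them is in $Z$, because every active node that contains one of them is contained in $u$.
\end{proof}

\subsection{Complexity of the Algorithm}
Let $\tau_v$ be the time spent in the solver of $v$ itself, including the bookkeeping charged to it.

\begin{lemma}\label{lem:node}
There are constants $\alpha<1$ and $K$ such that the solver of every node $v$ can be implemented with
\[
\frac{\E[\tau_v]}{K\log^2n}+\sum_{w\text{ child of }v}l_w^\alpha\,\E[N_w]\le l_v^\alpha N_v .
\]
\end{lemma}

\begin{proof}
Write $l=l_v$, $N=N_v$, and $\alpha=1-\varepsilon$. We will have $\alpha\ge0.95$ and $K\ge1$. A leaf takes $O(N\log n)$ time, and a node with one child is eager and takes no time of its own. Otherwise let $h$ be a child with the most leaves, let $q=l-l_h\ge1$, and let $\lambda=q/l$. We distinguish two cases according to a constant $\lambda_0$, which is fixed in the first case.

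\emph{Case 1: $\lambda<\lambda_0$.} Write the children as $(A,h,B)$. Give $h$ weight $1$ and every other child $w$ weight $l_w$, so that $\omega\le2q$. Let $\delta=\lambda^{1/10}$, and let $\rho$ be a probability chosen below.
\begin{itemize}
\item With probability $\rho$, use the $A$-first tester for $(A,(h,B))$ with parameter $\delta^2$.
\item With probability $\rho$, use the $B$-first tester for $((A,h),B)$ with parameter $\delta^2$.
\item Otherwise, and also if the chosen side $A$ or $B$ is empty, use Lemma~\ref{lem:heavy} with parameter $\delta$. Its $O(\log n)$ time per node counts as bookkeeping of the merged path.
\end{itemize}
By Lemma~\ref{lem:split},
\[
\E[N_h]\le N-\rho(N-|Z|)-\rho(N-|Z'|)+6\rho\delta^2N\le N-\rho|D|+6\rho\delta^2N .
\]
For $w\ne h$ we have $l_w^\alpha\le q^{\alpha-\gamma}l_w^\gamma$. So the remaining terms on the left side of the lemma total at most $q^{\alpha-\gamma}$ times the expected cost, which gives
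\[
Cq^\alpha\big(|D|/\delta+\delta N+2\rho\,\delta^{-4}N\big)
\]
for an absolute constant $C$. Set $\rho=Cq^\alpha/(\delta\,l_h^\alpha)=O(\lambda^\alpha/\delta)$. Then the terms with $|D|$ cancel, and the left side is at most
\[
l_h^\alpha N+O\big(\lambda^\alpha\delta+\lambda^{2\alpha}\delta^{-5}\big)\,l^\alpha N\le\big(1-0.95\lambda+O(\lambda^{1.05})\big)\,l^\alpha N .
\]
The hidden constants do not depend on $\alpha$ or $K$. Fix $\lambda_0\le1/2$ so small that $\lambda<\lambda_0$ implies that $\delta<1/2$, that $\rho\le1/2$, and that the last factor is at most $1$.

\emph{Case 2: $\lambda\ge\lambda_0$.} There is a split $(X,Y)$ in which both sides have at least $\lambda_0l/2$ leaves. Indeed, if $l_h\le l/3$, then both sides can get $l/3$ leaves, and otherwise we cut between $h$ and the side of $h$ with more leaves. Let $\sigma>0$ be a constant chosen below, and call a child \emph{big} if $l_w>\sigma l$. Give each big child weight $1$ and every other child $w$ weight $l_w$. Choose $X$-first or $Y$-first by a fair coin, with $\delta=\lambda_0/12$. The expected cost is at most $C'l^\gamma N$, where $C'$ depends only on $\lambda_0$.

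A big child has $l_w^\alpha\le(\sigma l)^{-\varepsilon}l_w$. A child in $Y$ has $\E[N_w]\le(N+|Z_Y|+3\delta N)/2$, and similarly for $X$. Each side has at most $(1-\lambda_0/2)l$ leaves. So by Lemma~\ref{lem:zones} the big children contribute at most
\[
(\sigma l)^{-\varepsilon}\cdot\tfrac12\big(l+(1-\lambda_0/2)l+3\delta l\big)N=\sigma^{-\varepsilon}(1-\lambda_0/8)\,l^\alpha N .
\]
Every other child has $l_w^\alpha\le(\sigma l)^{\alpha-\gamma}l_w^\gamma$, so these children contribute at most $C'\sigma^{1/5}l^\alpha N$. The time contributes at most $(C'/K)\,l^\alpha N$. Choose $\sigma$ and $K$ such that $C'\sigma^{1/5}$ and $C'/K$ are at most $\lambda_0/32$. Finally, choose $0<\varepsilon\le0.05$ such that $\sigma^{-\varepsilon}(1-\lambda_0/8)\le1-\lambda_0/16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The weights, splits, and random choices of strategies can be set up in $O(n_P\log n)$ time. By Lemma~\ref{lem:node} and induction, the solvers in $P(v)$ take expected time at most $Kl_v^\alpha N_v\log^2n$ for any fixed requests to $v$. The root has $N_v=2n$, and its answers identify all subtrees of $T$ that include $P$.
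\end{proof}

\section{A Lower Bound in the Match Model}\label{sec:lower}
We construct a constant-size gadget on which every algorithm wastes some queries, and we compose it with itself.

\subsection{A Measure that Composes}
Call a Boolean function $f$ \emph{$C$-hard} if there is a distribution over pairs $(x,c)$ with two properties. First, $f(x)=0$, $x_c=0$, and setting bit $c$ of $x$ makes $f$ equal to $1$. Second, every randomized query algorithm that is run on $x$ satisfies
\[
\E[\text{number of queried bits that are }0]\ge C\cdot\Pr[\text{bit }c\text{ is queried}].
\]
A single variable is $1$-hard. An algorithm that computes $f$ with error at most $1/3$ must query $c$ with probability at least $1/3$. So it makes at least $C/3$ expected queries on some input.

\begin{lemma}\label{lem:compose}
If $f$ is $C_1$-hard and $g$ is $C_2$-hard, then the function obtained by replacing each variable of $f$ by a separate copy of $g$ is $C_1C_2$-hard.
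\end{lemma}
\begin{proof}
Draw $(y,b)$ for $f$, and draw an independent pair $(x_e,c_e)$ for each copy $e$ of $g$. Copy $e$ gets input $x_e$, with bit $c_e$ set if $y_e=1$. The special bit is $c_b$ in copy $b$.

An algorithm for this input can be simulated by an algorithm that has query access to $y$, draws the pairs $(x_e,c_e)$ itself, and queries $y_e$ only when $c_e$ is queried. Hence
\[
C_1\Pr[\text{the special bit is queried}]\le\sum_e\Pr[y_e=0\text{ and }c_e\text{ is queried}].
\]
Conditioned on $y$ and on the other copies, and if $y_e=0$, we have an algorithm that is run on $x_e$. So the term for $e$ is at most $1/C_2$ times the expected number of zeros queried in copy $e$.
\end{proof}

\subsection{The Construction}
Let $s=41$. We define trees $P_d$ and $T_d$ in which some pairs of nodes are fixed to match or not to match and the other pairs are variables. Let $f_d$ be the function of these variables that tells whether $P_d$ is included in $T_d$. The trees $P_0$ and $T_0$ are single nodes that form one variable. For $d\ge1$, let the $\pi_i$ and $\pi_i'$ be copies of $P_{d-1}$, and let the \emph{rows} $R_j$ and $R'_j$ be copies of $T_{d-1}$. Put
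\[
P_d=r\big(a(\pi_1,\pi_2,\pi_3),\,g,\,g,\,a'(\pi'_1,\pi'_2,\pi'_3)\big),\qquad T_d=r(U_2,U'_2),
\]
where
\begin{align*}
U_0&=a(R_1,\dots,R_{2s}), & U_1&=a(\pi_1,U_0,g,\pi_3), & U_2&=a(\pi_1,\pi_2,\pi_3,U_1,g),\\
U'_0&=a'(R'_1,\dots,R'_{2s}), & U'_1&=a'(\pi'_1,g,U'_0,\pi'_3), & U'_2&=a'(g,\pi'_1,\pi'_2,\pi'_3,U'_1).
\end{align*}
The displayed nodes $r,a,a',g$ match by name. A node in a copy of $\pi_i$ or $\pi_i'$ in $T_d$ is matched only by its original. For all $i$ and $j$, the pairs between $\pi_i$ and $R_j$ form a separate instance of level $d-1$, and so do the pairs between $\pi_i'$ and $R_j'$. No other pairs match. By induction, the root of $P_d$ can match only the root of $T_d$, so an embedding places at most one $\pi_i$ or $\pi_i'$ in each row.

Let $m$ be the least index such that $a(\pi_1,\pi_2,\pi_3)$ embeds with its root at the root of $U_m$. Then $m=0$ iff three rows include $\pi_1,\pi_2,\pi_3$ in this order, $m\le1$ iff some row includes $\pi_2$, and $m\le2$ always. Exactly $2-m$ of the displayed leaves $g$ of $U_2$ lie right of $U_m$. Define $m'$ in the same way for the primed side, where $2-m'$ leaves $g$ lie left of $U'_{m'}$. Thus $P_d$ is included in $T_d$ iff $m+m'\le2$. It follows that $f_d$ is $f_1$ with each variable replaced by a copy of $f_{d-1}$.

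\begin{lemma}\label{lem:gadget}
The function $f_1$ is $172$-hard.
\end{lemma}
\begin{proof}
We name a variable by its side, its row, and the index $i\in\{1,2,3\}$ of its pattern node. There are $2s$ equally likely inputs, each given by a side and a number $1\le t\le s$. On that side, row $2t-1$ has ones at indices $1$ and $2$, and row $2t$ has ones at indices $2$ and $3$. All other variables are $0$. Then $\{m,m'\}=\{1,2\}$, so the value is $0$.

The following $4s-2$ variables are \emph{critical}: on the chosen side, index $1$ in the rows before $2t-1$ and index $3$ in the rows after $2t$, and on the other side, index $2$ in all rows. Setting any one of them makes the value $1$. We choose $c$ uniformly among them. Each variable is $1$ in at most one input and critical in at most $s$ inputs.

It suffices to consider a deterministic algorithm that repeats no query. Suppose it makes $L$ queries when all answers are $0$, and let $L'=\min\{L,s\}$. Summed over all inputs, let $H$ be the number of queries to critical variables, and let $G$ be the number of other queries with answer $0$. The $j$th of the $L$ queries is made and answered $0$ on at least $2s-j$ inputs. Hence
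\[
G\ge\sum_{j=1}^{L'}(s-j)\ge L'(s-1)/2 .
\]
If $L\le s$, then at most $L$ inputs ever give the answer $1$, so $H\le Ls+L(4s-2)$. In all cases $H\le2s(4s-2)$. Therefore $H\le L'(8s-4)$. The expected number of queried zeros is $(H+G)/(2s)$, and $c$ is queried with probability $H/(2s(4s-2))$. The ratio is at least $4s-2+(s-1)/4=172$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemmas~\ref{lem:compose} and~\ref{lem:gadget}, computing $f_d$ takes $\Omega(172^d)$ queries. The pattern $P_d$ has depth $2d$ and $\Theta(6^d)$ nodes and leaves. The target $T_d$ consists of $4s=164$ copies of $T_{d-1}$ and $O(6^d)$ further nodes, so it has $\Theta(164^d)$ nodes. The theorem follows from $172>164\cdot6^{0.026}$ and $172>164^{1.009}$.
\end{proof}

\section{Remarks and Open Problems}
The $\varepsilon$ in Theorem~\ref{thm:main} is small because the constant in Lemma~\ref{lem:forest} must be recovered at nodes of moderate degree, where we gain from only one split. A better tester for such nodes is the natural way to move the exponent towards those of Theorem~\ref{thm:binary}. We do not know whether strongly subquadratic time is possible for all patterns deterministically, or in linear space. The exact exponent in the match model is open. So is the question of whether equality of labels can be exploited to beat the bound of Theorem~\ref{thm:lower}.

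\end{document}
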